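\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Free group algebras via simple modules]{Free group algebras in division
rings with involution via simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16K40, 16W10, 16W60, 16S10, 16S30, 16S34}
\keywords{Division rings, rings with involution, free group algebras,
enveloping algebras, ordered groups, simple modules}

\begin{abstract}
Let $L$ be a nonabelian Lie algebra over a field of characteristic zero, and
let $\mathfrak D(L)$ be the Cohn--Lichtman division ring of its enveloping
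algebra. For every involution of $L$, we write down two symmetric elements of
$\mathfrak D(L)$ that generate a free group algebra of rank two. We do the same
in the Malcev--Neumann division ring of a nonabelian residually torsion-free
nilpotent group with involution, over an arbitrary field.

These results contain the three main theorems of S\'anchez's \emph{Free group
algebras in division rings with valuation II}. The proofs are short, and
freeness is obtained by counting composition factors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Makar-Limanov found a noncommutative free algebra in the Weyl skew field
\cite{ML83}. He conjectured that one exists in every division ring that is
finitely generated and infinite dimensional over its center \cite{ML84}. A
recently announced negative solution of Kurosh's problem \cite{Kurosh} would
refute the conjecture in this generality. For division rings that come from
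groups and Lie algebras, however, one expects more than it asks. They should
contain free \emph{group} algebras and, when an involution $*$ is given, the
free generators should be \emph{symmetric}, that is, fixed by $*$.

Let $k$ be a field. An \emph{involution} of a group, a $k$-algebra or a Lie
$k$-algebra is an anti-automorphism whose square is the identity; in the last
two cases it is required to be $k$-linear. For a Lie $k$-algebra $L$, let
$\mathfrak D(L)$ be the division ring generated by the enveloping algebra
$U(L)$ in the construction of Cohn \cite{Cohn61} and Lichtman \cite{Li95}. For
an orderable group $G$, let $k(G)$ be the division ring generated by $k[G]$ in
the ring of Malcev--Neumann series. Involutions of $L$ and $G$ extend to
$\mathfrak D(L)$ and $k(G)$.

We say that two units $A,B$ of a $k$-algebra are \emph{$k$-free} if the
subalgebra generated by $A^{\pm1},B^{\pm1}$ is the group $k$-algebra of the
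free group on $\{A,B\}$. We prove the following two theorems.

\begin{theo}\label{theo:Lie}
Let $k$ be a field of characteristic zero and let $L$ be a nonabelian Lie
$k$-algebra with an involution. Then $\mathfrak D(L)$ contains two symmetric
elements that are $k$-free.
\end{theo}

\begin{theo}\label{theo:group}
Let $k$ be any field and let $G$ be a nonabelian residually torsion-free
nilpotent group with an involution. Then $k(G)$ contains two symmetric elements
that are $k$-free.
\end{theo}

Every Lie algebra has the \emph{principal involution} $x\mapsto -x$. So, in
characteristic zero, $\mathfrak D(L)$ contains a noncommutative free group
algebra whenever $L$ is nonabelian.

The closest earlier work is S\'anchez \cite{SII}. Theorem~1.1 of that paper
gives a free group algebra in $\mathfrak D(L)$ when $L$ is residually nilpotent
or $U(L)$ is an Ore domain; the Ore case is due to Lichtman
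\cite[Theorem~4]{Li99}. Its Theorem~1.2 gives symmetric generators in the
residually nilpotent case and, under further conditions on the involution, in
the Ore case. Both are contained in Theorem~\ref{theo:Lie}, which needs none of
these hypotheses. Its Theorem~1.3 is Theorem~\ref{theo:group} in characteristic
zero. Before that, symmetric generators had been found for free algebras in
\cite{FGS15,FFG}, for free groups in \cite{FGS18}, and for free group algebras,
with the involution $g\mapsto g^{-1}$, in \cite{FGS13}.

The proofs in \cite{SII} start from a theorem of Cauchon \cite{Cauchon} and a
classification of the involutions of the Heisenberg Lie algebra. They continue
with threefold iterated series, the graded and filtered transfer theorems of
\cite{Sgr,SI}, and the Quillen--Lichtman description of graded group algebras.
We use none of these. Apart from textbook material, we quote only the basic
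properties of $\mathfrak D(L)$ and $k(G)$ stated at the start of
Sections~\ref{sec:Lie} and~\ref{sec:group}.

\medskip

Our strategy is to prove directly that $\phi(u)$ and $\phi(v)$ are $k$-free
for suitable elements $u,v$ and a rational function $\phi$. The criterion for
this leaves us free to impose $\phi(-t)=\phi(t)$ or $\phi(t^{-1})=\phi(t)$.
Symmetry then comes from the shape of the generators, and all involutions are
treated at once.

Section~\ref{sec:criterion} contains the criterion. It is a module-theoretic
form of an idea of Makar-Limanov \cite{ML83}, developed by Bell and Rogalski
\cite{BR} and in \cite{FFG}: products of inverses are independent because
certain first order equations have no solution. In Section~\ref{sec:models} we
check the criterion in two examples, by computing with Laurent polynomials in
one variable. Sections~\ref{sec:Lie} and~\ref{sec:group} reduce the theorems to
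these examples. Each uses one homomorphism between rings of series, a method of
pulling back free objects that we take from \cite{FGS13,FGS15,FGS18}.

\section{Simple modules and free group algebras}\label{sec:criterion}

In this section $F$ is a field, $D$ is a division $F$-algebra and $R$ is an
$F$-subalgebra of $D$. For $p\in R$, we write $M_p$ for the left module $R/Rp$.

Given a set $P$ of nonzero elements of $R$, we consider words
$w=(p_1,\dots,p_n)$ with $n\geq0$ and letters in $P$, and we put
$[w]=p_1^{-1}\cdots p_n^{-1}\in D$. We call $w$ \emph{admissible} if
\[
1\notin p_iR+Rp_{i+1}\qquad\text{for } 1\leq i<n.
\]
Behind the next lemma is the classical fact that a chain of nonsplit extensions
of simple modules is uniserial.

\begin{lem}\label{lem:words}
Suppose that the modules $M_p$, $p\in P$, are simple and pairwise
nonisomorphic. Then the elements $[w]$, with $w$ admissible, are linearly
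independent over $F$.
\end{lem}

\begin{proof}
Call a finite set $T$ of admissible words \emph{closed} if it contains the
empty word and is stable under deleting the first letter. Put
$N_T=\sum_{w\in T}R[w]$. We claim that, for closed $T$,
\begin{equation}\label{eq:length}
N_T/R\ \text{ has composition length }\ |T|-1.
\end{equation}
This implies the lemma. Indeed, given a nontrivial linear relation, let $w$ be
a longest word in it and let $T$ be the smallest closed set containing all its
words. Then $N_T=N_{T\setminus\{w\}}$, against \eqref{eq:length}.

We prove \eqref{eq:length} by induction on $|T|$, the case $|T|=1$ being
trivial. Let $w=(p,w')$ be a longest word of $T$ and let $T'=T\setminus\{w\}$.
Since $p[w]=[w']$, the module $N_T/N_{T'}$ is a quotient of $M_p$. So it is
enough to show that $[w]\notin N_{T'}$. Suppose the contrary.

Let $T_1$ be the closed set obtained from $T$ by removing all words $(q,w')$
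with $q\in P$. The module $N_{T'}/N_{T_1}$ is a sum of quotients of modules
$M_q$ with $q\neq p$, whereas the image of $R[w]$ in it is a quotient of $M_p$.
Hence this image is zero, and $[w]\in N_{T_1}$.

If $w'$ is empty, this says that $p^{-1}\in R$, although $M_p\neq0$. So let
$p'$ be the first letter of $w'$. The set $T_0=T_1\setminus\{w'\}$ is closed,
and $N_{T_1}\neq N_{T_0}$ by induction. As $M_{p'}$ is simple, the map
\[
M_{p'}\longrightarrow N_{T_1}/N_{T_0},\qquad r+Rp'\longmapsto r[w']+N_{T_0},
\]
is an isomorphism. Write $[w]\equiv r[w']\pmod{N_{T_0}}$ with $r\in R$.
Multiplying by $p$ gives $(1-pr)[w']\in N_{T_0}$, and so $1-pr\in Rp'$. This
contradicts the admissibility of $w$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $u,v\in R$ be noncommuting elements and let $\Gamma\subseteq F$. Put
$P_u=\{u-\gamma:\gamma\in\Gamma\}$, $P_v=\{v-\gamma:\gamma\in\Gamma\}$ and
$P=P_u\cup P_v$. Suppose that, for all $p,p'\in P$,
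\begin{enumerate}[\rm(1)]
\item $M_{p'}$ is simple;
\item $p$ acts injectively on $M_{p'}$ if $p\neq p'$;
\item the class of $1$ is not in $pM_{p'}$ if $p=p'$, or if one of $p,p'$ is in
$P_u$ and the other is in $P_v$.
\end{enumerate}
Let $\phi\in F(t)$ be nonconstant, with $\phi(\infty)=1$ and with all its zeros
and poles in $\Gamma$. Then $\phi(u)$ and $\phi(v)$ are $F$-free.
\end{prop}

\begin{proof}
Since $p$ kills the class of $1$ in $M_p$, condition (2) shows that the $M_p$
are pairwise nonisomorphic. By (3), a word is admissible if any two consecutive
letters are either equal or in different sets $P_u$, $P_v$.

Let $V\subseteq F(t)$ be the space with basis $(t-\gamma)^{-n}$, where
$\gamma\in\Gamma$ and $n\geq1$. By Lemma~\ref{lem:words}, the element $1$ and
the alternating products
\[
g_1(u)g_2(v)g_3(u)\cdots,\qquad g_1(v)g_2(u)g_3(v)\cdots,
\]
with the $g_i$ in this basis, are linearly independent. By multilinearity, the
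same holds when the $g_i$ range over any linearly independent subset of $V$. By
partial fractions, $\{\phi^n-1:0\neq n\in\mathbb Z\}$ is such a subset.

The group algebra of the free group on $\{X,Y\}$ is spanned by $1$ and the
alternating products of elements $X^n-1$ and $Y^m-1$ with $n,m\neq0$. We have
just seen that their images under $X\mapsto\phi(u)$, $Y\mapsto\phi(v)$ are
linearly independent. So this homomorphism is injective.
\end{proof}

\section{Free group algebras in two basic examples}\label{sec:models}

\subsection{On the two-dimensional Lie algebra}
The following result takes the place of Cauchon's theorem \cite{Cauchon}, of
which it is a variant.

\begin{prop}\label{prop:affine}
Let $k$ be a field of characteristic zero, and let $u\neq v$ be elements of a
division $k$-algebra such that $[u,v]=v-u$. Put
\[
\phi(t)=\frac{25t^2-1}{25t^2-4}.
\]
Then $\phi(u)$ and $\phi(v)$ are $k$-free.
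\end{prop}

\begin{proof}
Let $f=v-u$, so that $[u,f]=[v,f]=f$. Let $R$ be the subalgebra generated by
$u$ and $f^{\pm1}$. It is an image of the ring of differential operators
$k[f^{\pm1}][u;f\,d/df]$. That ring is a localization of the Weyl algebra,
hence simple, so it is isomorphic to $R$.

We apply Proposition~\ref{prop:criterion} with
$\Gamma=\{\pm\frac15,\pm\frac25\}$. Let $p,p'\in P$. Then
$p=p'+d+\varepsilon f$, where $d$ is zero or a rational number that is not an
integer, and $\varepsilon\in\{0,\pm1\}$. Here $\varepsilon\neq0$ exactly when
$p,p'$ are in different sets $P_u,P_v$. The module $M_{p'}$ has basis $f^n$,
$n\in\mathbb Z$. Since $p'f^n=f^n(p'+n)$, the action of $p$ on it is
\[
p\cdot f^n=(n+d)f^n+\varepsilon f^{n+1}.
\]

If $p=p'$, this action is diagonal with distinct eigenvalues. So a nonzero
submodule contains some $f^n$, and hence $1$. This proves (1). If $p\neq p'$,
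then $\varepsilon\neq0$ or $d\notin\mathbb Z$, and (2) follows by looking at
highest terms.

It remains to prove (3). If $p=p'$, no element $p\cdot g$ has a constant term.
Suppose that $\varepsilon\neq0$ and $p\cdot g=1$. The highest power of $f$ in
$g$ must be $f^{-1}$, so the lowest is $f^n$ with $n<0$. As $n+d\neq0$, the
power $f^n$ occurs in $p\cdot g$, a contradiction.
\end{proof}

\subsection{On the Heisenberg group}
Let $\mathbb H$ be the group generated by $a,b,c$, with $c$ central and
$ab=cba$. For a field $k$, put $\lambda=c+c^{-1}\in k[\mathbb H]$ and
\[
\psi(t)=\frac{(t-\lambda)(t-\lambda^{-1})}{(t-\lambda^2)(t-\lambda^{-2})}
=\frac{\lambda^2(t+t^{-1})-\lambda^3-\lambda}
{\lambda^2(t+t^{-1})-\lambda^4-1}.
\]

\begin{prop}\label{prop:Heisenberg}
Let $k$ be any field. In a division ring generated by $k[\mathbb H]$, the
elements $\psi(a)$ and $\psi(b)$ are $k$-free.
\end{prop}

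\begin{proof}
The field $F=k(c)$ is central, and the $F$-subalgebra $R$ generated by
$a^{\pm1},b^{\pm1}$ has $F$-basis $b^ia^j$, $i,j\in\mathbb Z$. We apply
Proposition~\ref{prop:criterion} to $a,b$ with
$\Gamma=\{\lambda^{\pm1},\lambda^{\pm2}\}$. No quotient of two distinct
elements of $\Gamma$ is a power of $c$.

Exchanging $a$ and $b$ only replaces $c$ by $c^{-1}$, so we may assume that
$p'=a-\gamma'$. Then $M_{p'}=F[b^{\pm1}]$, the element $b-\gamma$ acts by
multiplication, and
\[
(a-\gamma)\cdot b^n=(c^n\gamma'-\gamma)b^n.
\]
Thus $a$ acts diagonally with distinct eigenvalues, and (1) follows as before.
The scalar $c^n\gamma'-\gamma$ vanishes only when $\gamma=\gamma'$ and $n=0$.
This gives (2) and (3) for $p=a-\gamma$. They hold for $p=b-\gamma$ because
this is a nonzero nonunit of the domain $F[b^{\pm1}]$. So $\psi(a)$ and
$\psi(b)$ are $F$-free, and in particular $k$-free.
\end{proof}

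\section{Free group algebras in division rings generated by enveloping
algebras}\label{sec:Lie}

Let $L$ be a Lie algebra over a field $k$ of characteristic zero, and let
$U=U(L)$. We denote by $\deg$ the degree for the standard filtration of $U$.
Thus $\gr U$ is the symmetric algebra $\Sym(L)$, and
$\deg[s,r]\leq\deg s+\deg r-1$ for $s,r\in U$. We use two properties of
$\mathfrak D(L)$.
\begin{enumerate}[(D1)]
\item By construction, $-\deg$ extends to a valuation of $\mathfrak D(L)$ with
values in $\mathbb Z$; see \cite{Li95} or \cite[Section~2.6]{Cohn95}.
\item Every involution of $L$ extends to one of $\mathfrak D(L)$; see
\cite[Proposition~5]{Cimpric} and \cite{FGS15}.
\end{enumerate}
Let $D$ be the completion of $\mathfrak D(L)$ for this valuation. The leading
term in $\gr D$ of a nonzero element is called its \emph{symbol}.

\subsection{A homomorphism to pseudo-differential operators}
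Fix $0\neq y\in L$. Let $K$ be the field of fractions of
$\Sym(L)/(y)=\Sym(L/ky)$, and let $\delta$ be the derivation of $K$ induced by
$\ad y=[y,\,\cdot\,]$. Let $\Sigma$ be the multiplicative set of nonzero
elements of $U$ whose symbol is not divisible by $y$. Let $E$ be the closure in
$D$ of the set of fractions $s^{-1}r$ with $s\in\Sigma$ and $r\in U$. The next
lemma is the approximate Ore condition familiar from \cite{Cohn61,Li95} and
from algebraic microlocalization.

\begin{lem}\label{lem:micro}
The set $E$ is a subalgebra of $D$.
\end{lem}

\begin{proof}
Let $s\in\Sigma$ and $r\in U$. By induction on $n$, there are $r_n\in U$ with
$s^nr=r_ns+(\ad s)^n(r)$. Hence
\[
\deg(rs^{-1}-s^{-n}r_n)\leq\deg r-\deg s-n,
\]
and so $rs^{-1}\in E$. Clearly $\Sigma^{-1}E$, $EU$ and $U+E$ are contained in
$E$. Therefore the product $s_1^{-1}(r_1s_2^{-1})r_2$ and the sum
$s_1^{-1}(r_1+s_1s_2^{-1}r_2)$ of two fractions lie in $E$. The lemma follows
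by continuity.
\end{proof}

Each nonzero element of $E$ has the same symbol as a fraction. So $\gr E$ is
obtained from $\Sym(L)$ by inverting the homogeneous elements not divisible by
$y$, and reduction modulo $y$ is a homomorphism $\gr E\to K$. Put
$\mathcal O=\{a\in E:\deg a\leq0\}$. Taking the class in degree zero and then
reducing gives a $k$-algebra homomorphism $\mathcal O\to K$, $a\mapsto\bar a$.
It has the following properties, for $a\in\mathcal O$.
\begin{enumerate}[(a)]
\item If $\bar a\neq0$, then $a^{-1}\in\mathcal O$.
\item $[y,a]\in\mathcal O$ and $\overline{[y,a]}=\delta(\bar a)$.
\item If $\deg a<0$, then $ay\in\mathcal O$ and $\bar a=\overline{ay}=0$.
\end{enumerate}
In (a), the element $a$ has the symbol of some $s^{-1}r$ with $s,r\in\Sigma$,
and $r^{-1}sa$ is inverted in $E$ by a geometric series. For a fraction, (b) is
the quotient rule $[y,s^{-1}r]=s^{-1}[y,r]-s^{-1}[y,s]s^{-1}r$, read in
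$\gr E$. A general $a$ differs from a fraction by an element of degree at most
$-2$, which affects neither side. Property (c) is clear.

Let $Q=K((\partial^{-1};\delta))$ be the division ring of formal
pseudo-differential operators over $K$, in which $[\partial,g]=\delta(g)$ for
$g\in K$.

\begin{lem}\label{lem:specialization}
The sums $\sum_{n\leq m}a_ny^n$, with $m\in\mathbb Z$ and $a_n\in\mathcal O$,
form a subalgebra $\Lambda$ of $D$, and
\[
\pi\colon\Lambda\to Q,\qquad \sum a_ny^n\mapsto\sum\bar a_n\partial^n,
\]
is a well-defined $k$-algebra homomorphism. If $a_0,a_1\in\mathcal O$ and
$\bar a_1\neq0$, then $a_1y+a_0$ is a unit of $\Lambda$.
\end{lem}

\begin{proof}
The sums converge because $\deg(a_ny^n)\leq n$. Suppose that
$\sum_{n\leq m}a_ny^n=0$. Then $\deg a_m<0$. By (c), $\bar a_m=0$, and we can
absorb $a_my^m=(a_my)y^{m-1}$ into the next term without changing
$\bar a_{m-1}$. Repeating this shows that every $\bar a_n$ is zero. So $\pi$ is
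well defined.

By (b), the usual formula
\[
y^na=\sum_{i\geq0}\binom ni(\ad y)^i(a)\,y^{n-i}
\qquad(a\in\mathcal O,\ n\in\mathbb Z)
\]
converges in $D$ and reduces to the multiplication rule of $Q$. Hence $\Lambda$
is a subalgebra and $\pi$ is a homomorphism.

Finally, (a) gives $a_1y+a_0=a_1(1-by^{-1})y$ with $b\in\mathcal O$. The sum
$\sum_{j\geq0}(by^{-1})^j$ lies in $\Lambda$, since its $j$th term involves
only powers $y^n$ with $n\leq-j$.
\end{proof}

\subsection{The symmetric generators}

\begin{proof}[Proof of Theorem~\ref{theo:Lie}]
The two eigenspaces of $*$ span $L$. So there are $x,y\in L$ with $x^*=\pm x$,
$y^*=\pm y$ and $z=[y,x]\neq0$. Then $z^*=\pm z$ as well. Below we choose a
symmetric element $q\in\mathfrak D(L)$ that does not commute with $y$. Given
$q$, put
\begin{equation}\label{eq:uv}
h=[y,q],\quad f=\tfrac12(h^{-1}y+yh^{-1}),\quad
u=-\tfrac12(fq+qf),\quad v=u+f.
\end{equation}
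If $y^*=\varepsilon y$, then $h^*=-\varepsilon h$. Hence $f^*=-f$, $u^*=-u$ and
$v^*=-v$. The function $\phi$ of Proposition~\ref{prop:affine} is even, so
\[
A=\phi(u),\qquad B=\phi(v)
\]
are symmetric. We show that, for a suitable $q$, they are defined and $k$-free.

The formulas \eqref{eq:uv} make sense for any two noncommuting elements $y,q$
of a division $k$-algebra. If $h$ commutes with $q$, they give $[f,q]=1$, and
hence $f\neq0$ and $[u,f]=f$. Thus
\begin{equation}\label{eq:key}
[h,q]=0\quad\text{implies}\quad[u,v]=v-u\neq0.
\end{equation}

\emph{Case 1: $x,y,z$ are linearly dependent.} Then $kx+ky$ is a Lie subalgebra
with derived algebra $kz$. Exchanging $x$ and $y$ if necessary, we have
$y\notin kz$, so $[y,z]=\mu z$ with $0\neq\mu\in k$. Take $q=z^2$. Then
$h=2\mu q$, and we conclude by \eqref{eq:key} and
Proposition~\ref{prop:affine}.

\emph{Case 2: $x,y,z$ are linearly independent.} Take
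$q=z^{-1}x^2z^{-1}\in\mathcal O$. The images of $x$ and $z$ in $L/ky$ are
linearly independent, and in $K$ we have
\[
\bar q=\frac{x^2}{z^2},\qquad
\bar h=\delta(\bar q)=\frac{2x\,(z^2-x\,\delta(z))}{z^3}.
\]
Thus $\bar q\neq0,1$. Also $\bar h\neq0$, because $x$ does not divide $z^2$ in
$\Sym(L/ky)$. By (a) and (b), both $u$ and $v$ have the form $a_1y+a_0$ with
$a_0,a_1\in\mathcal O$, where $\bar a_1=-\bar q/\bar h$ for $u$ and
$\bar a_1=(1-\bar q)/\bar h$ for $v$. By Lemma~\ref{lem:specialization},
$u-\gamma$ and $v-\gamma$ are units of $\Lambda$ for all $\gamma\in k$. Hence
so are $A$ and $B$.

Now $\pi(u)$ and $\pi(v)$ are obtained from $\partial$ and $\bar q$ by the
formulas \eqref{eq:uv}, and $\bar h$ commutes with $\bar q$ because $K$ is
commutative. By \eqref{eq:key} and Proposition~\ref{prop:affine}, the elements
$\pi(A)=\phi(\pi(u))$ and $\pi(B)=\phi(\pi(v))$ of $Q$ are $k$-free. Therefore
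$A$ and $B$ are $k$-free.
\end{proof}

\section{Free group algebras in Malcev--Neumann division rings}
\label{sec:group}

For an ordered group $G$, let $k((G))$ be the division ring of series over $k$
with well-ordered support in $G$. We use the following facts.
\begin{enumerate}[(M1)]
\item If $W,W'\subseteq G$ are well ordered, each $g\in G$ has only finitely
many factorizations $ww'$ with $w\in W$, $w'\in W'$. If moreover all elements
of $W$ are $>1$, then $g$ lies in only finitely many of the sets $W^n$
\cite{Neumann}.
\item Up to isomorphism over $k[G]$, the division ring $k(G)$ is independent of
the ordering \cite{Hughes}. Every involution of $G$ extends to one of $k(G)$
\cite[Theorem~2.9]{FGS13}.
\item Residually torsion-free nilpotent groups are orderable \cite{Fuchs}. The
quotient of a torsion-free nilpotent group by its center is torsion-free
\cite[Lemma~11.1.3]{Passman}.
\end{enumerate}
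The reduction to the Heisenberg group below follows
\cite[Sections~2 and~3]{FGS18}. We include a full proof.

\begin{lem}\label{lem:quotient}
Let $G$ be as in Theorem~\ref{theo:group}. There is a normal subgroup $N=N^*$
such that $\bar G=G/N$ is torsion-free, nilpotent of class two, and contains
noncommuting elements $a,b$ with $a^*=a^{\pm1}$ and $b^*=b^{\pm1}$.
\end{lem}

\begin{proof}
The group $G$ has a nonabelian torsion-free nilpotent quotient. Factoring out
centers repeatedly, we get a torsion-free quotient $G/N_0$ of class exactly
two. Take $N=N_0\cap N_0^*$. Then $\bar G$ maps onto $G/N_0$ and embeds in
$G/N_0\times G/N_0^*$, so it too is torsion-free of class two.

Let $Z$ be the center of $\bar G$ and let $S=\{e\in\bar G:e^*=e^{\pm1}\}$.
Given $g\in\bar G$, put $h=g(g^*)^{-1}$. As $\bar G/Z$ is abelian,
$h^*\in h^{-1}Z$, so $h$ and $h^*$ commute. Therefore $e=h(h^*)^{-1}$ satisfies
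$e^*=e^{-1}$. Also $gg^*\in S$, and $g^4\in(gg^*)^2eZ$.

If the elements of $S$ commuted with one another, then so would all fourth
powers in $\bar G$. Commutators are bimultiplicative in class two, so the
sixteenth power of every commutator would be trivial. This is impossible in a
nonabelian torsion-free group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:group}]
Take $N,\bar G,a,b$ as in Lemma~\ref{lem:quotient}, and put
$c=aba^{-1}b^{-1}$. Then $c$ is central of infinite order, so
$\langle a,b\rangle\cong\mathbb H$. Moreover $c^*=c^{\pm1}$, so
$\lambda=c+c^{-1}$ is symmetric.

Choose orderings of $\bar G$ and $G$. Reorder $G$ by first comparing images in
$\bar G$, and using the old ordering within each coset of $N$. This makes
$G\to\bar G$ order preserving and, by (M2), does not change $k(G)$. Let
$\Lambda\subseteq k((G))$ consist of the series whose support meets each coset
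of $N$ in a finite set. By (M1), $\Lambda$ is a subalgebra, and adding up the
coefficients over each coset is a homomorphism
$\pi\colon\Lambda\to k((\bar G))$. On $k[G]$ it commutes with $*$.

Suppose that $0\neq r\in k[G]$ has its support in pairwise distinct cosets of
$N$. Then $r=\kappa g(1-r')$ with $0\neq\kappa\in k$ and $g\in G$, where the
support of $r'$ maps to elements $>1$ of $\bar G$. By (M1),
$\sum_{n\geq0}(r')^n\in\Lambda$, so $r$ is a unit of $\Lambda$. Since $N^*=N$,
the same applies to $r^*$.

The second formula for $\psi$ expresses $\psi(a)$ as $\bar r\bar s^{-1}$, where
$\bar r,\bar s$ are commuting nonzero symmetric elements of $k[\bar G]$. Lift
them to $r,s\in k[G]$ along a transversal of $N$, and put
\[
A=(rs^{-1})(rs^{-1})^*=rs^{-1}(s^*)^{-1}r^*\in k(G).
\]
Then $A$ is symmetric, it is a unit of $\Lambda$, and $\pi(A)=\psi(a)^2$.
Define $B$ in the same way from $b$. By Proposition~\ref{prop:Heisenberg},
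$\psi(a)$ and $\psi(b)$ are $k$-free, and hence so are their squares. Therefore
$A$ and $B$ are $k$-free.
\end{proof}

\end{document}
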